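# Ideal Adaptation to Dependence in Ordered Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimators of the covariance of ordered variables usually assume that some matrix is nearly banded. We give a method and a risk theory that need no structural assumption. Split the variables recursively into adjacent intervals and record the canonical correlations across each split. We show that these numbers govern estimation in Kullback–Leibler loss much as wavelet coefficients govern nonparametric regression. A polynomial-time thresholding estimator attains an explicit ideal risk at every positive definite covariance matrix, in every dimension. Conversely, for every covariance matrix, no estimator improves on this risk over the matrices with smaller canonical correlations. The bounds agree up to absolute constants in the risk and the sample size. The splits themselves can be learned by dynamic programming. As consequences, we obtain sharp minimax rates without eigenvalue conditions, and we learn arbitrary time-varying Gaussian state-space models at a nearly parametric rate, even under misspecification.

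## 1 Introduction

Let $X=(X_1,\dots,X_p)^T\sim N(0,\Sigma)$, where the coordinates are ordered, for instance by time or by position on a chromosome. We observe $n$ independent copies, and $p$ may be far larger than $n$. Write $\Sigma^{-1}=L^TL$ with $L$ lower triangular with positive diagonal, so that row $t$ of $L$ describes the regression of $X_t$ on its predecessors. We use the loss

$$
\mathrm{KL}(\Sigma,\hat\Sigma)=\tfrac12\big\{\operatorname{tr}(\hat\Sigma^{-1}\Sigma)-\log\det(\hat\Sigma^{-1}\Sigma)-p\big\}.
$$

This is the excess log loss incurred in predicting each coordinate of a new observation from the earlier ones. It also controls the error in $L$, since $2\,\mathrm{KL}\ge\|\hat LL^{-1}-\mathrm{Id}\|_F^2$.

Existing methods exploit the ordering by making distant entries small. Bickel and Levina (2008) band $L$. Levina, Rothman and Zhu (2008) let the bandwidth vary by row, and Yu and Bien (2017) do so by convex optimization, with guarantees under eigenvalue and irrepresentable conditions. Verzelen (2010) proves oracle inequalities for selecting the support of $L$, and Lee and Lin (2021) give a Bayesian treatment. Minimax rates are known for bandable covariance matrices (Cai, Zhang and Zhou, 2010), precision matrices (Hu and Negahban, 2017) and Cholesky factors (Liu and Ren, 2020), in each case with a bounded spectrum.

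Banding is a fragile description of local dependence. Adding measurement error to a banded model generally makes $L$ dense, and so does recording only some of the variables, as happens with tag SNPs. The cost can be large. If $X_t=e_t-e_{t-1}$ with $e_t$ white noise, regression on $K$ lags has bias about $1/K$ and variance about $K/n$. Banded least squares therefore loses about $n^{-1/2}$ per coordinate, although the past affects the future through a single number.

This raises a more basic question: which features of $\Sigma$ determine how well it can be learned from ordered data? Split $\{1,\dots,p\}$ recursively into a binary tree $\mathcal T$ of intervals. Each internal node $v$ has a left child $P$ and a right child $F$. Let $\rho_{v1}\ge\rho_{v2}\ge\cdots$ be the canonical correlations between $X_P$ and $X_F$, and put

$$
\iota_{vj}=-\tfrac12\log(1-\rho_{vj}^2),\qquad I_v=\sum_j\iota_{vj}.
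$$

Thus $I_v$ is the mutual information between $X_P$ and $X_F$. Define the *ideal risk*

$$
\mathcal R_m(\Sigma,\mathcal T)=\frac pm+\sum_{|v|\le m}\sum_j\min\Big(\iota_{vj},\frac{|v|}{m}\Big)+\sum_{|v|>m}I_v. \tag{1}
$$

Each pair of canonical variables is either ignored, at the price of its information, or estimated, at a price proportional to its number of coefficients. On intervals longer than $m$, every pair is ignored.

We prove that (1), with $m$ proportional to $n$, answers the question. One estimator attains it at every $\Sigma$ (Theorem 1), and a matching lower bound holds for every $\Sigma$ (Theorem 2). The best tree can be matched in polynomial time, up to a small additive term (Theorem 3). In the example above, the loss per coordinate falls to $O(\log n/n)$. To our knowledge, no polynomial-time estimator was previously known to achieve a nearly parametric rate for time-varying models with a hidden state.

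Two observations drive the proofs. First, estimates on adjacent intervals can be joined so that their losses add, however ill-conditioned $\Sigma$ is. Second, canonical correlations at different nodes can be assigned freely, and under a suitable prior the information in the sample is subadditive over nodes.

Several ideas are borrowed. Canonical correlations between past and future go back to Akaike (1975). Irving and Willsky (2001) use them on a tree to approximate a *known* covariance matrix, and theirs is the closest earlier construction. Hierarchical low-rank approximation is standard in numerical analysis (Hackbusch, 1999). Our joining step is one step of iterative proportional scaling (Speed and Kiiveri, 1986), and our thresholding resembles the rank selection of Bunea, She and Wegkamp (2011). Ideal risk and hyperrectangles come from Donoho, Liu and MacGibbon (1990) and Donoho and Johnstone (1994), and tree selection follows Donoho (1997). Sharan, Kakade, Liang and Valiant (2018) use past–future information to bound the cost of short memory. For *time-invariant* systems, Lee (2022) obtains nearly optimal rates by multiscale Hankel truncation, given random inputs and no process noise. See also Tsiamis and Pappas (2020) and Rashidinejad, Jiao and Russell (2020).

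We write $S$ for the uncentered sample covariance matrix, $M_v$ for the principal submatrix of $M$ indexed by $v$, and $\oplus$ for a block diagonal sum. The operator norm is $\|\cdot\|$. Sums over $v$ run over internal nodes. The letters $C,c$ denote positive absolute constants that may change from line to line.

## 2 Estimator

Fix $C_0=100$ and $c_0=1/(48C_0^2)$, and let $m=\lfloor c_0n\rfloor$. We assume throughout that $m\ge1$ and $p\ge2$, except that the lower bounds hold for all $n$. We have not tried to optimize constants.

For a node $v=P\cup F$, let $P^\circ$ consist of the last $\min(m,|P|)$ indices of $P$, and let $F^\circ$ consist of the first $\min(m,|F|)$ indices of $F$. Set $v^\circ=P^\circ\cup F^\circ$. For a parameter $0\le\lambda\le m$, define

$$
\tau_v=C_0\sqrt{(|v^\circ|+\lambda)/n}\ \le\ 1/4.
$$

Compute the sample canonical correlations between $X_{P^\circ}$ and $X_{F^\circ}$. Let $k_v$ be the number that exceed $\tau_v$. Let $a_v$ and $b_v$ be the corresponding $k_v$ canonical variables on the left and on the right, and write $(a_v,b_v)=G_vX_v$.

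The estimate is built from the leaves upward. At a leaf $i$, use the density $N(0,S_{ii})$. Suppose that the children of $v$ have fitted densities $q_P$ and $q_F$, and let $g$ be the $N(0,G_vS_vG_v^T)$ density. Define

$$
q_v(x_v)=q_P(x_P)\,q_F(x_F)\,\frac{g(a_v,b_v)}{q_P(a_v)\,q_F(b_v)}, \tag{2}
$$

where the denominator contains the marginal densities implied by $q_P$ and $q_F$. If $k_v=0$, the ratio is one.

Equation (2) describes drawing $(a_v,b_v)$ from $g$ and then completing each side from its fitted conditional law. Hence $q_v$ is a centered Gaussian density with a positive definite covariance matrix $\hat\Sigma_v$. At the root we obtain the estimator $\hat\Sigma_{\mathcal T}$.

To learn the tree, suppose that we have $2n$ observations. Use the first $n$ as above, for every pair of adjacent intervals. Let $I'(a_v;b_v)$ be the Gaussian mutual information computed from the sample covariance $S'$ of the other $n$ observations. For a sufficiently large absolute constant $C_1$, choose

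$$
\hat{\mathcal T}\in\arg\max_{\mathcal T}\sum_{v\in\mathcal T}\big\{I'(a_v;b_v)-C_1k_v\tau_v^2\big\}, \tag{3}
$$

where the maximum is over all binary trees of intervals.

## 3 Computation

With $H=\hat\Sigma_P\oplus\hat\Sigma_F$, equation (2) is the low-rank update

$$
\hat\Sigma_v^{-1}=H^{-1}+G_v^T\big\{(G_vS_vG_v^T)^{-1}-(G_vHG_v^T)^{-1}\big\}G_v .
$$

Each node requires one canonical correlation analysis, and these can be run in parallel. For a balanced tree, the linear algebra after forming $S$ has cost $O(p^3)$.

Problem (3) is solved exactly by dynamic programming. The value of a singleton is zero. The value of a longer interval is the maximum, over its splits, of the score of the split plus the values of the two parts. There are $O(p^3)$ scores, so the whole procedure takes polynomial time.

## 4 Statistical Properties

### 4.1 An Oracle Inequality for Every Covariance Matrix

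Let $\rho^\circ_{vj}$, $\iota^\circ_{vj}$ and $I_v^\circ$ be the population quantities for the pair $(X_{P^\circ},X_{F^\circ})$. Define

$$
\mathcal R^\circ_m(\Sigma,\mathcal T)=\frac pm+\sum_v\Big\{\sum_j\min\Big(\iota^\circ_{vj},\frac{|v^\circ|}{m}\Big)+I_v-I_v^\circ\Big\}.
$$

The term for node $v$ is at most $I_v$, and it equals the corresponding term of (1) when $|v|\le m$. Hence $\mathcal R^\circ_m\le\mathcal R_m$.

**Theorem 1.** *Take $\lambda=0$. For every $p$, every tree $\mathcal T$ and every $\Sigma\succ0$,*

$$
\mathrm E\,\mathrm{KL}(\Sigma,\hat\Sigma_{\mathcal T})\le C\,\mathcal R^\circ_m(\Sigma,\mathcal T)\le C\,\mathcal R_m(\Sigma,\mathcal T).
$$

*Proof.* See Appendix B.

The theorem has no eigenvalue, incoherence or minimum signal condition. On an interval of length at most $m$, even a correlation arbitrarily close to one costs only $O(|v|/n)$.

### 4.2 A Matching Lower Bound

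Let $\mathcal C(\Sigma,\mathcal T)$ be the set of all $\Sigma'\succ0$ such that $\rho_{vj}(\Sigma')\le\rho_{vj}(\Sigma)$ for all $v$ and $j$. This is the analogue of a hyperrectangle of wavelet coefficients.

**Theorem 2.** *For every $n$, $p$, $\mathcal T$ and $\Sigma\succ0$,*

$$
\inf_{\tilde\Sigma}\ \sup_{\Sigma'\in\mathcal C(\Sigma,\mathcal T)}\mathrm E_{\Sigma'}\mathrm{KL}(\Sigma',\tilde\Sigma)\ \ge\ c\,\mathcal R_{400n}(\Sigma,\mathcal T),
$$

*where the infimum is over all estimators based on $n$ observations. Moreover, any assignment of nonincreasing values $\rho_{vj}\in[0,1)$, $j\le\min(|P|,|F|)$, to the nodes is realized by some $\Sigma$.*

*Proof.* See Appendix C.

The ideal risk is increasing in each $\rho_{vj}$. So $\hat\Sigma_{\mathcal T}$ is minimax over all the classes $\mathcal C(\Sigma,\mathcal T)$ simultaneously, up to absolute constants in the risk and the sample size. The change in sample size matters only for very strong correlations on intervals of length comparable to $n$. If $p\le m$, or if all $\rho_{vj}$ are bounded away from one, then $\mathcal R_m\asymp\mathcal R_{400n}$.

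### 4.3 Learning the Tree

**Theorem 3.** *Let $0<\delta<1$ and $\lambda=3\log(2p/\delta)$, and suppose that $\lambda\le m$. For every $\Sigma\succ0$, with probability at least $1-\delta$,*

$$
\mathrm{KL}(\Sigma,\hat\Sigma_{\hat{\mathcal T}})\le C\Big\{\min_{\mathcal T}\mathcal R^\circ_m(\Sigma,\mathcal T)+\frac{p\lambda\log\lambda}{n}\Big\}.
$$

*Proof.* See Appendix D.

**Remark.** On the same event, every selected dimension satisfies

$$
\#\{j:\rho^\circ_{vj}>3\tau_v/2\}\le k_v\le\#\{j:\rho^\circ_{vj}>\tau_v/2\}.
$$

The rank of the dependence across a split is therefore never overestimated. It is recovered exactly when the nonzero correlations exceed $3\tau_v/2$. This parallels the bandwidth recovery theorem of Yu and Bien (2017).

## 5 Applications to Model Classes

The corollaries in this section are proved in Appendix E.

### 5.1 Minimax Rates

**Corollary 4.** *Let $p\ge800n$ be a power of two, and use the dyadic tree. For each class below, the minimax value of $p^{-1}\mathrm E\,\mathrm{KL}$ has the stated order and is attained by $\hat\Sigma_{\mathcal T}$. Constants depend only on $\alpha$ or $\beta$.*

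| | Condition at every node | Minimax rate |
|---|---|---|
| (a) | $\rho_{vj}\le\frac12j^{-\alpha}$, with $\alpha>1/2$ | $n^{-2\alpha/(2\alpha+1)}$ |
| (b) | $I_v\le\mathcal I$, with $1\le\mathcal I\le n$ | $\sqrt{\mathcal I/n}$ |
| (c) | $I_v\le\lvert v\rvert^\beta$, with $0<\beta<1$ | $n^{-(1-\beta)/(2-\beta)}$ |
| (d) | at most $r$ nonzero $\rho_{vj}$ and $I_v\le\mathcal I$, with $1\le r\le\min(n,\mathcal I)$ | $\{r\log(2n/r)+\mathcal I\}/n$ |

Rate (a) is the Frobenius rate of Cai, Zhang and Zhou (2010) for well-conditioned matrices whose entries decay as $|i-j|^{-\alpha-1/2}$. Here it holds with no decay of the entries and no bound on the spectrum. By (b), bounded past–future information alone makes learning possible with a sample size that does not depend on $p$.

### 5.2 Time-Varying State-Space Models

For $1\le t<p$, define

$$
r_t=\operatorname{rank}\operatorname{Cov}(X_{\le t},X_{>t}),\qquad \mathcal I_t=I(X_{\le t};X_{>t}).
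$$

Let $r(\Sigma)$ and $\mathcal I(\Sigma)$ be their maxima over $t$. A Gaussian state-space model with an $r$-dimensional hidden state has $r(\Sigma)\le r$. Its transition, loading and noise matrices may change arbitrarily with $t$. Its likelihood is nonconvex in these matrices, which need not be identifiable.

**Corollary 5.** *With a balanced tree and $\lambda=0$, every $\Sigma\succ0$ satisfies*

$$
\mathrm E\,\mathrm{KL}(\Sigma,\hat\Sigma_{\mathcal T})\le C\log n\ \inf_{\Sigma_0\succ0}\Big\{\mathrm{KL}(\Sigma,\Sigma_0)+\frac{(r(\Sigma_0)+1)\,p}{n}\Big\}+C\,\frac{p\,\mathcal I(\Sigma)}{n}\,\mathbf 1\{p>m\}.
$$

*Conversely, let $p\ge800n$ be a power of two, $1\le r\le n$ and $\mathcal I\ge r^2/n$. The minimax risk over $\{\Sigma:r(\Sigma)\le r,\ \mathcal I(\Sigma)\le\mathcal I\}$ is at least $cp(r+\mathcal I)/n$.*

The estimator thus competes with the best state-space approximation of any dimension. The information term cannot be removed in high dimensions, even when $r=1$. It is mild, because $\mathcal I_t\le\frac12r_t\log\operatorname{cond}(\Sigma)$.

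### 5.3 Variable Bandwidths

**Corollary 6.** *Under the conditions of Theorem 3, with probability at least $1-\delta$,*

$$
\mathrm{KL}(\Sigma,\hat\Sigma_{\hat{\mathcal T}})\le\frac Cn\Big\{\sum_t(r_t\log n+\mathcal I_t)+p\lambda\log\lambda\Big\}.
$$

*If $L$ has row bandwidths $K_t$ and $s=\sum_tK_t$, then $\sum_tr_t\le s$. If also $\max_tK_t\le m$, the terms $\mathcal I_t$ can be omitted.*

Yu and Bien (2017) bound $\|\hat L-L\|_F^2$ by $O_P\{(s+p)\log p/n\}$. They assume that the singular values of $L$ lie in $[\kappa^{-1},\kappa]$, together with either an irrepresentable condition or the scaling $(s+p)\log p=o(n)$. Since $\|\hat L-L\|_F^2\le2\|L\|^2\,\mathrm{KL}$, Corollary 6 recovers this rate up to logarithms. For exactly banded models, model selection already gives results of this kind (Verzelen, 2010).

The new feature is stability. Deleting variables and adding independent measurement errors can increase neither the rank nor the information across a cut. Any vector obtained in this way from the model of Yu and Bien is therefore learned with loss $O[\{s\log(n\kappa)+p\lambda\log\lambda\}/n]$, although its Cholesky factor may be dense.

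### 5.4 Graphical Models with Hidden Variables

**Corollary 7.** *Let $X$ be the observed part of a Gaussian graphical model with any number of hidden variables, and let a tree decomposition of width $w$ be given. One can construct, in polynomial time, an ordering of $X$ and a tree $\mathcal T$ such that, whenever $p\le m$,*

$$
\mathrm E\,\mathrm{KL}(\Sigma,\hat\Sigma_{\mathcal T})\le C(w+1)\,p\log p/n .
$$

By Pinsker's inequality, $O\{(w+1)p\log p/\epsilon^2\}$ observations give expected total variation error $\epsilon$. This covers all Gaussian latent tree models of known topology, with no condition on their parameters.

## 6 Conclusion

Canonical correlations between adjacent intervals provide both an estimator for ordered data and a benchmark that the estimator meets at every covariance matrix. Banded models are one of many cases in which the benchmark is small.

Three questions remain. Our bounds for state-space models differ by a factor of $\log n$, which Corollary 4(d) shows to be necessary for the larger hierarchical class. We assume that the ordering is known, and we do not know what is achievable in polynomial time without it. Finally, our constants are conservative, and we have not studied how to tune the thresholds in practice.

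## Appendix A. Analysis of One Node

In this appendix the data are held fixed, and information quantities refer to a new $X\sim N(0,\Sigma)$. Define

$$
\Delta_v=I_v-I(a_v;b_v),\qquad \Delta_v^\circ=I_v^\circ-I(a_v;b_v),\qquad \eta_v=\mathrm{KL}(G_v\Sigma_vG_v^T,\,G_vS_vG_v^T).
$$

**Lemma 8.** *For every tree,*

$$
\mathrm{KL}(\Sigma,\hat\Sigma_{\mathcal T})\le\sum_{i=1}^p\mathrm{KL}(\Sigma_{ii},S_{ii})+\sum_v(\Delta_v+\eta_v).
$$

*Proof.* Let $f$ denote true densities. By (2),

$$
\begin{aligned}
\log\frac{f(x_v)}{q_v(x_v)}={}&\log\frac{f(x_P)}{q_P(x_P)}+\log\frac{f(x_F)}{q_F(x_F)}+\log\frac{f(x_v)}{f(x_P)f(x_F)}-\log\frac{f(a,b)}{f(a)f(b)}\\
&+\log\frac{f(a,b)}{g(a,b)}-\log\frac{f(a)}{q_P(a)}-\log\frac{f(b)}{q_F(b)}.
\end{aligned}
$$

Take expectations. The last two terms contribute nonpositive amounts, so

$$
\mathrm{KL}(\Sigma_v,\hat\Sigma_v)\le\mathrm{KL}(\Sigma_P,\hat\Sigma_P)+\mathrm{KL}(\Sigma_F,\hat\Sigma_F)+\Delta_v+\eta_v.
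$$

Induction over the tree completes the proof. ∎

**Lemma 9.** *Let $A,\tilde A\succ0$ be covariance matrices for a pair of vectors, with canonical correlations $\rho_j$ and $\tilde\rho_j$. If $\alpha A\preceq\tilde A\preceq\beta A$, then*

$$
\frac{1+\tilde\rho_j}{1+\rho_j},\ \frac{1-\tilde\rho_j}{1-\rho_j}\in[\alpha/\beta,\ \beta/\alpha].
$$

*In particular, if $\alpha=1-\varepsilon$ and $\beta=1+\varepsilon$ with $\varepsilon\le1/5$, then $|\tilde\rho_j-\rho_j|\le5\varepsilon$.*

*Proof.* The eigenvalues of $A$ relative to its block diagonal part are the numbers $1\pm\rho_j$, together with ones. The block diagonal parts of $A$ and $\tilde A$ obey the same inequalities as the full matrices. Apply the Courant–Fischer theorem. ∎

Fix a node and drop its subscript where convenient. Put

$$
d=|v^\circ|,\qquad W=\Sigma_{v^\circ}^{-1/2}S_{v^\circ}\Sigma_{v^\circ}^{-1/2},\qquad \varepsilon=\|W-\mathrm{Id}\|,\qquad \gamma=\max(\|W\|,\|W^{-1}\|).
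$$

**Lemma 10.** *The following bounds hold.*

1. *If $\varepsilon\le\tau/10$, then $\Delta^\circ+\eta+k\tau^2\le C\sum_j\min(\iota^\circ_j,\tau^2)$.*
2. *If $\tau/10<\varepsilon\le1/20$, then $\Delta^\circ+\eta\le Cd\varepsilon^2$.*
3. *In all cases, $\Delta^\circ+\eta\le Cd\gamma$.*

*Proof.* Write $U=X_{P^\circ}$ and $V=X_{F^\circ}$. By the chain rule,

$$
\Delta^\circ=I(U;V\mid a)+I(a;V\mid b)\le I(U;V\mid a)+I(U;V\mid b).
$$

The two terms on the right are symmetric, so we treat the first. Let $\rho'_j$ be the population canonical correlations between $U$ and $V$ given $a$. Then $I(U;V\mid a)=-\frac12\sum_j\log(1-\rho_j'^2)$. We bound $\rho_j'$ in two ways.

First, choose orthonormal coordinates $z=(z_1,z_2)$ for the span of $U$, with $z_1$ spanning $a$. Write $V=Mz+\xi$ with $\xi$ independent of $z$. The numbers $\rho_j^\circ/(1-\rho_j^{\circ2})^{1/2}$ are the singular values of $\operatorname{Cov}(\xi)^{-1/2}M$. The corresponding numbers for $\rho'_j$ are the singular values of the submatrix formed by the columns for $z_2$. Hence

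$$
\rho'_j\le\rho_j^\circ. \tag{4}
$$

Second, under $S$ the canonical correlations given $a$ are exactly the discarded sample correlations, so they are at most $\tau$. Schur complementation is monotone and homogeneous. Lemma 9 therefore applies to the conditional covariance matrices, and gives

$$
1-\rho'_j\ge\gamma^{-2}(1-\tau),\qquad\text{and}\qquad \rho'_j\le\tau+5\varepsilon\quad\text{if }\varepsilon\le1/5. \tag{5}
$$

Next, $\eta=\frac12\sum_i(\mu_i^{-1}+\log\mu_i-1)$, where the $\mu_i$ are the $2k$ eigenvalues of a compression of $W$. Since $\mu^{-1}+\log\mu-1\le(\mu-1)^2/\mu$, we have $\eta\le2k\varepsilon^2$ when $\varepsilon\le1/2$. In all cases, $\eta\le d\gamma$.

In case 1, (4) and (5) give $\rho_j'\le\min(\rho_j^\circ,3\tau/2)\le1/2$. Thus $I(U;V\mid a)\le\sum_j\min(\rho_j^{\circ2},9\tau^2/4)$. Lemma 9 also gives $k\le\#\{j:\rho_j^\circ>\tau/2\}$. The claim follows because $\rho_j^{\circ2}\le2\iota_j^\circ$.

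In case 2, (5) gives $\rho'_j\le\min(15\varepsilon,1/2)$, and there are at most $d$ terms.

In case 3, the first bound in (5) gives $I(U;V\mid a)\le d(1+\log\gamma)$. ∎

## Appendix B. Proof of Theorem 1

The singular values of an $n\times d$ standard Gaussian matrix lie within $\sqrt d+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). Since $d\le2c_0n$, it follows that

$$
\mathrm P(\varepsilon>\tau/10)\le2e^{-2(d+\lambda)},\qquad \mathrm P(\varepsilon>1/20)\le2e^{-cn},\qquad \mathrm E\,\varepsilon^4\le C(d/n)^2. \tag{6}
$$

The second moments of the Wishart and inverse Wishart laws give

$$
\mathrm E\gamma^2\le\mathrm E\operatorname{tr}W^2+\mathrm E\operatorname{tr}W^{-2}\le Cd.
$$

Take $\lambda=0$ and apply the Cauchy–Schwarz inequality. Case 2 of Lemma 10 contributes at most $Cd^2e^{-d}/n\le C/n$ to $\mathrm E(\Delta^\circ+\eta)$. The event $\varepsilon>1/20$ contributes at most $Cd^{3/2}e^{-cn}\le C/n$. Together with case 1, this gives

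$$
\mathrm E(\Delta_v+\eta_v)\le I_v-I_v^\circ+C\sum_j\min(\iota^\circ_{vj},|v^\circ|/m)+C/n .
$$

At a leaf, $\mathrm E\,\mathrm{KL}(\Sigma_{ii},S_{ii})\le1/(n-2)$. There are $p-1$ internal nodes, so Lemma 8 gives the theorem. ∎

## Appendix C. Proof of Theorem 2

We bound a Bayes risk through the entropy of the sample, a device familiar from Yang and Barron (1999). Put $N=2n$. We first treat a single canonical pair.

**Lemma 11.** *Let $Y$ be an $N\times d$ standard Gaussian matrix, $u$ a uniform unit vector in $\mathbb R^d$, and $\xi\sim N(0,\mathrm{Id}_N)$, all independent. For $0\le x<1$, set*

$$
y=\sqrt x\,Yu+\sqrt{1-x}\,\xi,\qquad \iota=-\tfrac12\log(1-x).
$$

*If $x\max\{1,(N+1)/d\}\le1/4$, or if $d\ge100n$, then $I(Y;y)\le n\iota/2$.*

*Proof.* Both $Y$ and $y$ are marginally standard Gaussian. So $I(Y;y)$ is the divergence of their joint law from the standard Gaussian law, and it is at most the logarithm of the second moment of the likelihood ratio.

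For one row, and for two values $u,u'$, a Gaussian integral shows that the product of the likelihood ratios has mean $(1-x\langle u,u'\rangle)^{-1}$. With $t=\langle u,u'\rangle$ for independent uniform $u,u'$, we obtain

$$
e^{I(Y;y)}\le\mathrm E(1-xt)^{-N}=\sum_{k\ge0}\binom{N+2k-1}{2k}x^{2k}\,\mathrm Et^{2k}. \tag{7}
$$

Let $\beta=\max\{1,(N+1)/d\}$. Since $\mathrm Et^{2k+2}/\mathrm Et^{2k}=(2k+1)/(d+2k)$, consecutive terms of (7) have ratio

$$
x^2\frac{(N+2k)(N+2k+1)}{(2k+2)(d+2k)}\le\beta x^2\,\frac{N/2+k}{k+1}.
$$

If $\beta x\le1/4$, the series is therefore at most $(1-\beta x^2)^{-N/2}$. By convexity,

$$
I(Y;y)\le-\tfrac N2\log(1-x/4)\le N\iota/4=n\iota/2.
$$

It remains to consider $d\ge100n$ and $x>1/4$, in which case $\iota>1/8$. The series (7) is increasing in $x$, and $(1-t)/2$ has the beta distribution with both parameters $(d-1)/2$. Hence

$$
I(Y;y)\le\log\mathrm E(1-t)^{-N}=\sum_{i=1}^N\log\frac{d-1-i}{d-1-2i}\le\frac{N(N+1)}{d-1}\le\frac n{16}\le\frac{n\iota}2 .\qquad∎
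$$

**Realizing given correlations.** Assign to each node a matrix $A_v$ of size $|P|\times|F|$ with $\|A_v\|<1$. Set $T_i=1$ at the leaves, and define recursively

$$
T_v=(T_P\oplus T_F)\begin{pmatrix}\mathrm{Id}&A_v\\A_v^T&\mathrm{Id}\end{pmatrix}^{1/2}.
$$

The diagonal blocks of $T_vT_v^T$ are $T_PT_P^T$ and $T_FT_F^T$. Thus $\Sigma'=T_{\rm root}T_{\rm root}^T$ has unit diagonal and satisfies $\Sigma'_v=T_vT_v^T$ for every node. Its canonical correlations at $v$ are the singular values of $A_v$. This proves the last assertion of the theorem.

**The prior.** At node $v$, let $D\ge D'$ be the sizes of the two children. For $j\le\lceil D'/2\rceil$, set

$$
x_{vj}=\begin{cases}\min\{\rho_{vj}^2,\ |v|/(1600n)\},&|v|\le400n,\\ \rho_{vj}^2,&|v|>400n.\end{cases}
$$

Let $A_v$ have singular values $\sqrt{x_{vj}}$, and no other nonzero singular values. On the smaller child, take coordinate vectors as singular vectors. On the larger child, take a uniformly random orthonormal frame $u_1,u_2,\dots$, independently across nodes. Then $\Sigma'\in\mathcal C(\Sigma,\mathcal T)$.

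Put $J_v=-\frac12\sum_j\log(1-x_{vj})$. Keeping the larger half of the correlations loses at most a factor of 2, and truncating them loses at most a factor of 8. Hence

$$
\sum_vJ_v\ge\frac1{16}\Big\{\mathcal R_{400n}(\Sigma,\mathcal T)-\frac p{400n}\Big\}. \tag{8}
$$

**The information in $N$ observations.** Draw $\Sigma'$ from the prior, and then draw $X^1,\dots,X^N$ independently from $N(0,\Sigma')$. On node $v$, the observations have the law of $(T_PY_P^i,T_FY_F^i)_{i\le N}$. Given $A_v$, the vectors $Y_P^i$ and $Y_F^i$ are standard Gaussian with cross-covariance $A_v$. The matrices $T_P$ and $T_F$ are independent of each other and of the $Y$'s. By data processing,

$$
I(X_P^{1:N};X_F^{1:N})\le I(Y_P^{1:N};Y_F^{1:N}).
$$

Expand the right side by the chain rule over the coordinates of the smaller child. These coordinates are marginally independent, so conditioning the $j$th term further on $u_1,\dots,u_{j-1}$ can only increase it. After this conditioning, the term is the quantity in Lemma 11 with $x=x_{vj}$ and $d=D-j+1\ge|v|/4$. Coordinates with $j>\lceil D'/2\rceil$ contribute zero.

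The first condition of Lemma 11 holds when $|v|\le400n$, and the second holds when $|v|>400n$. Consequently,

$$
I(X_P^{1:N};X_F^{1:N})\le nJ_v/2 .
$$

Let $h$ denote differential entropy, and let $h_0$ be the entropy of $N(0,1)$. Telescoping over the tree gives

$$
h(X^{1:2n})\ge2nph_0-\frac n2\sum_vJ_v,\qquad h(X^1\mid\Sigma')=ph_0-\sum_vJ_v .
$$

Also $h(X^{1:n})\le nph_0$, since all variances equal one. By exchangeability, $h(X^{i+1}\mid X^{1:i})$ is nonincreasing in $i$. Therefore

$$
h(X^{n+1}\mid X^{1:n})\ge\frac{h(X^{1:2n})-h(X^{1:n})}{n}\ge ph_0-\frac12\sum_vJ_v .
$$

Any estimator based on $X^{1:n}$ has Bayes risk at least

$$
h(X^{n+1}\mid X^{1:n})-h(X^{n+1}\mid\Sigma')\ge\frac12\sum_vJ_v. \tag{9}
$$

**The diagonal term.** The class also contains every positive diagonal matrix. Choose the variances independently and uniformly from $\{1,1+n^{-1/2}\}$. By Hadamard's inequality,

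$$
\mathrm{KL}(\Sigma',\tilde\Sigma)\ge\sum_i\mathrm{KL}\big(\Sigma'_{ii},\,1/(\tilde\Sigma^{-1})_{ii}\big).
$$

For each coordinate, the two laws of the sample have divergence at most $1/4$, and hence total variation distance less than $1/2$. For any estimated variance, the sum of the two losses is at least $c/n$, by Pinsker's inequality and the triangle inequality. The Bayes risk is therefore at least $cp/n$. Averaging this bound with (9), and using (8), completes the proof. ∎

## Appendix D. Proof of Theorem 3

Identify a linear form $z^TX$ with the vector $\Sigma^{1/2}z$. Let $\Pi_A$ be the orthogonal projector onto the span of a collection $A$ of forms. Define

$$
E=\Sigma^{-1/2}S'\Sigma^{-1/2}-\mathrm{Id},\qquad H(A,B)=\Pi_A+\Pi_B-\Pi_{A\cup B}.
$$

The nonzero eigenvalues of $H(A,B)$ are plus and minus the canonical correlations between $A$ and $B$. Hence $\|H(A,B)\|\le1$ and $\|H(A,B)\|_F^2\le4I(A;B)$.

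Let $D_v=H(X_P,X_F)-H(a_v,b_v)$, and write it as

$$
\{H(X_P,X_F)-H(a_v,X_F)\}+\{H(a_v,X_F)-H(a_v,b_v)\}.
$$

The first bracket is $H$ applied to the residuals of $X_P$ and $X_F$ given $a_v$. The second is $H$ applied to the residuals of $a_v$ and $X_F$ given $b_v$. The two conditional informations sum to $\Delta_v$. Thus $\|D_v\|\le2$ and $\|D_v\|_F^2\le8\Delta_v$.

The matrices $D_v$ are determined by the first sample, so they are independent of $E$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) gives, with probability at least $1-2e^{-\lambda}$,

$$
\tfrac12|\operatorname{tr}(ED_v)|\le C\|D_v\|_F\sqrt{\lambda/n}+C\lambda/n\le\tfrac12\Delta_v+C\lambda/n. \tag{10}
$$

There are at most $p^3$ candidate nodes and at most $p^2$ intervals. By (6) and a union bound, the following hold together with probability at least $1-\delta$:

- inequality (10), at every candidate node;
- the bound $\varepsilon\le\tau/10$, for both samples and every interval of length at most $2m$.

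We work on this event. Expanding the three log determinants that define $I'$ gives

$$
I'(a_v;b_v)=I(a_v;b_v)+\tfrac12\operatorname{tr}\{EH(a_v,b_v)\}+\omega_v,\qquad |\omega_v|\le C_2k_v\tau_v^2,
$$

for an absolute constant $C_2\ge1$.

The sums $\sum_{v\in\mathcal T}I_v$ and $\sum_{v\in\mathcal T}H(X_P,X_F)$ telescope, so neither depends on $\mathcal T$. Up to a quantity common to all trees, the objective in (3) therefore equals

$$
-\sum_{v\in\mathcal T}\big\{\Delta_v+\tfrac12\operatorname{tr}(ED_v)-\omega_v+C_1k_v\tau_v^2\big\}.
$$

Take $C_1=2C_2$. Comparing $\hat{\mathcal T}$ with an arbitrary $\mathcal T$, and using (10), yields

$$
\sum_{v\in\hat{\mathcal T}}(\Delta_v+k_v\tau_v^2)\le C\sum_{v\in\mathcal T}(\Delta_v+k_v\tau_v^2)+Cp\lambda/n .
$$

On our event, $\eta_v\le k_v\tau_v^2$, and each leaf has loss at most $C\lambda/n$. Apply Lemma 8 to $\hat{\mathcal T}$ and Lemma 10(1) to $\mathcal T$. This gives

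$$
\mathrm{KL}(\Sigma,\hat\Sigma_{\hat{\mathcal T}})\le C\sum_{v\in\mathcal T}\Big\{I_v-I_v^\circ+\sum_j\min(\iota^\circ_{vj},\tau_v^2)\Big\}+Cp\lambda/n .
$$

If $|v^\circ|\ge\lambda$, then $\tau_v^2\le C|v^\circ|/m$, as required. Otherwise $v^\circ=v$, and the node contributes at most $C\lambda\min(|P|,|F|)/n$. Each index lies in the smaller child of at most $\log_2\lambda$ such nodes, because the interval at least doubles each time. These nodes therefore contribute at most $Cp\lambda\log\lambda/n$ in total. The remark following the theorem is immediate from Lemma 9. ∎

## Appendix E. Proofs of the Corollaries

**Proof of Corollary 4.** There are $p/\ell$ nodes of each dyadic length $\ell$, and each has $\ell/2$ correlations. For $\ell\le m$, the contribution of this level to $\mathcal R_m/p$ is at most a constant times

$$
\text{(a) }\ \frac{\min\{\ell,(m/\ell)^{1/(2\alpha)}\}}m,\qquad
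\text{(b) }\ \min\Big(\frac\ell m,\frac{\mathcal I}\ell\Big),\qquad
\text{(c) }\ \min\Big(\frac\ell m,\ell^{\beta-1}\Big),\qquad
\text{(d) }\ \frac{\min(\ell,r)}m .
$$

The levels with $\ell>m$ contribute in total $O(1/m)$, $O(\mathcal I/m)$, $O(m^{\beta-1})$ and $O(\mathcal I/m)$, respectively. Summing over levels gives the upper bounds.

Each class contains $\mathcal C(\Sigma,\mathcal T)$ whenever it contains $\Sigma$, so Theorem 2 applies. For (a), take $\rho_{vj}=j^{-\alpha}/2$. For (b) and (c), use the single level $\ell\asymp\sqrt{n\mathcal I}$ or $\ell\asymp n^{1/(2-\beta)}$, with every $\iota_{vj}$ equal to a small multiple of $\ell/n$. For (d), take $\iota_{vj}=\mathcal I/r\ge1$ for $j\le\min(r,|v|/2)$ at every node. ∎

**Proof of Corollary 5.** Fix $\Sigma_0$ and put $r=r(\Sigma_0)$. For a node $v$, let $X_{<v}$ denote the variables that precede it. Let $\mathcal K_v$ be the expected divergence between the conditional laws of $X_v$ given $X_{<v}$ under $\Sigma$ and under $\Sigma_0$. We claim that

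$$
\sum_{j>3r}\iota_{vj}\le\mathcal K_v. \tag{11}
$$

Under $\Sigma_0$, write $X_v=MX_{<v}+R$ with $R$ independent of $X_{<v}$. The matrix $M$ has rank at most $r$. So does $\operatorname{Cov}_0(R_F,R_P)=\operatorname{Cov}_0(X_F,R_P)$, because $R_P$ is a linear function of variables preceding $F$.

Let $\mathcal B$ consist of the forms in $X_F$ whose coefficients annihilate the $F$ rows of $M$. Let $\mathcal A$ consist of the forms in $X_P$ whose coefficients annihilate the $P$ rows of $M$ and which are uncorrelated with $R_F$ under $\Sigma_0$. These spaces have codimension at most $r$ and $2r$, respectively.

Under $\Sigma_0$, the collections $\mathcal A$, $\mathcal B$ and $X_{<v}$ are mutually independent. By data processing and convexity, $\mathcal K_v$ is at least the divergence of the true law of $(\mathcal A,\mathcal B)$ from a product law. Hence $\mathcal K_v\ge I(\mathcal A;\mathcal B)$. By interlacing of singular values, the $j$th canonical correlation of $(\mathcal A,\mathcal B)$ is at least $\rho_{v,j+3r}$. This proves (11).

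By the chain rule, the sum of $\mathcal K_v$ over the nodes at one depth is at most $\mathrm{KL}(\Sigma,\Sigma_0)$. Nodes of length at most $m$ occupy $O(\log n)$ depths. By (11), each such depth contributes at most $3rp/m+\mathrm{KL}(\Sigma,\Sigma_0)$ to (1). There are at most $2p/m$ longer nodes, and none if $p\le m$. Each has $I_v\le\mathcal I(\Sigma)$. Theorem 1 now gives the upper bound.

For the lower bound, use dyadic correlations that vanish except at one level $\ell$. Every matrix in the resulting class is block diagonal, and each half of a block has independent coordinates. The rank across any cut is then at most the number of nonzero correlations in a block, and the information is at most $I_v$. Apply Theorem 2 twice:

- with $2r\le\ell<4r$ and $r$ correlations of information $\ell/(400n)$ each, which gives $cpr/n$;
- with $400n<\ell\le800n$ and one correlation of information $\mathcal I$, which gives $cp\mathcal I/n$. ∎

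**Proof of Corollary 6.** Choose $h$ with $m/2<2^h\le m$. Shift the dyadic grid of the integers uniformly modulo $2^h$, and intersect its intervals with $\{1,\dots,p\}$. Discard trivial splits, and join the resulting blocks by any tree.

For $1\le i\le h$, the cut after $t$ splits a grid interval of length $2^i$ with probability $2^{-i}$. It then contributes at most $r_t2^i/m$ to $\mathcal R_m^\circ$. With probability $2^{-h}$ it separates two blocks, and it then contributes at most $\mathcal I_t$. Its expected contribution is at most $(hr_t+2\mathcal I_t)/m$. Some shift does at least as well as the average, so Theorem 3 gives the first claim.

The rank $r_t$ equals the rank of $L_{>t,\le t}$. Row $u$ of $L$ contributes a nonzero row to this submatrix for at most $K_u$ values of $t$. Hence $\sum_tr_t\le s$.

If all $K_u\le m$, then any $m$ consecutive variables separate those on their left from those on their right. Thus $I_v=I^\circ_v$ at every node. A cut between blocks then contributes at most $2r_t$, which replaces $\mathcal I_t$ above. ∎

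**Proof of Corollary 7.** Let $v$ be any set of at least two observed variables. Some bag of the decomposition has the property that, after its removal, no component contains more than half of $v$. Treat each member of $v$ in the bag as a separate piece. The pieces can be grouped into two sets $P$ and $F$, each of size at most $2|v|/3$.

Given the bag, $X_P$ and $X_F$ are independent, so their cross-covariance has rank at most $w+1$. Recursing gives a tree of depth $O(\log p)$, and we order the variables by its leaves. When $p\le m$, each depth contributes at most $(w+1)p/m$ to (1). Apply Theorem 1. ∎
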